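\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Sym}{\mathrm{Sym}(\omega)}
\newcommand{\Eq}{\mathrm{Equiv}(\omega)}
\newcommand{\Rel}{\mathrm{Rel}(\omega)}
\newcommand{\B}{\textup{(B)}}
\newcommand{\Bv}{\textup{(B$^\vee$)}}

\begin{document}

\title{Chain conditions sufficient for embeddability in $\Sym$,
after~McKenzie~and~Bergman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1971, R.\,McKenzie gave a general obstruction to embedding a group in
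the symmetric group $\Sym$. G.\,M.\,Bergman later traced it to a chain
condition on solution sets of equations, and asked whether conditions of
that kind are also sufficient. His conditions are not sufficient for all
groups, but we prove three general converses.

First, every equationally Noetherian group of cardinality $\aleph_1$ embeds
in $\Sym$. So under the Continuum Hypothesis, cardinality is the only
obstruction for such groups, as was known for abelian groups and linear
groups. The latter statement is independent of ZFC: we construct an
equationally Noetherian nilpotent group of cardinality $2^{\aleph_1}$ which
embeds in no Polish group.

Second, in ZFC, Bergman's condition is necessary and sufficient for groups
generated by indiscernible families indexed by tuples of real numbers. Hence
the same is true for $\aleph_1$-saturated $\omega$-stable groups of
cardinality $\leq 2^{\aleph_0}$.

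Third, under Martin's Axiom, and in cardinalities $<2^{\aleph_0}$, Bergman's
strengthened condition characterizes the subgroups of Polish groups and, more
generally, the algebras having a second countable Hausdorff topology. Within
any locally finite variety of groups it characterizes the subgroups of
$\Sym$, and a variant characterizes the sublattices of the lattice $\Eq$ of
equivalence relations on $\omega$.
\end{abstract}

\section{Conventions, and outline.}\label{S.intro}

We write $\fc$ for $2^{\aleph_0}$, CH for the Continuum Hypothesis, and MA
for Martin's Axiom. Results that name no such hypothesis are theorems of ZFC.
Barred letters denote finite tuples, and also their sets of entries. An
\emph{algebra} is a set with countably many finitary operations, and a
\emph{compatible} topology on it is one making these operations continuous.
Equations may involve constants from the algebra unless we say otherwise.

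The group $\Sym$ is Polish under the topology of pointwise convergence.
Recall that a group embeds in some Polish group if and only if it has a
compatible second countable Hausdorff topology, and that it embeds in $\Sym$
if and only if it has countably many subgroups of countable index with
trivial intersection.

In \S\ref{S.ladders} we recall the necessary conditions for embeddability
found by Bergman \cite{Be}, and his questions about their sufficiency. Our
main result, Theorem~\ref{T.main}, is that equationally Noetherian groups of
cardinality $\leq\aleph_1$ embed in $\Sym$. In \S\ref{S.not} we show that ZFC
does not decide whether $\aleph_1$ can be replaced there by $\fc$. In
\S\ref{S.indisc} we reach cardinality $\fc$ in ZFC for a different class of
groups, on which Bergman's condition is exact. The characterizations that use
MA occupy \S\S\ref{S.MA}--\ref{S.lat}. In \S\ref{S.others} we show why the
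restriction to permutations of a countable set matters, and an appendix,
\S\ref{S.sat}, proves a model-theoretic lemma needed in \S\ref{S.indisc}.

\section{Ladders, and a limit on possible converses.}\label{S.ladders}

Let $A$ be an algebra. As in \cite{Be}, let $L^=_{A,n}$ be the lattice of
solution sets in $A^n$ of systems of equations, and $L^{=,\vee}_{A,n}$ the
lattice of intersections of finite unions of such sets. A \emph{jump} in a
chain is a pair of distinct members with no member between them. Consider the
conditions
\begin{itemize}
\item[\B] For each $n$, every chain in $L^=_{A,n}$ has only countably many
jumps.
\item[\Bv] For each $n$, every chain in $L^{=,\vee}_{A,n}$ has only countably
many jumps.
\end{itemize}
A chain of closed sets in a second countable space has only countably many
jumps \cite[Lemma~5.1]{Be}. Hence both conditions hold whenever $A$ has a
compatible second countable Hausdorff topology, and in particular in all
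subgroups of $\Sym$. Bergman showed that this accounts for the
nonembeddability results of de~Bruijn \cite{dB} and McKenzie \cite{McK}, and
asked whether these or related conditions imply embeddability
\cite[Questions~5.8 and~5.9]{Be}.

It will be convenient to recast the conditions. A \emph{ladder} in $A$ for a
constant-free formula $\Phi(\bar x,\bar y)$ is a family of tuples
$\bar a_i,\bar b_i$, indexed by a totally ordered set, such that
\begin{equation}\label{x.ladder}
\Phi(\bar a_i,\bar b_j)\text{ holds for }i<j,\text{ and fails for }i=j.
\end{equation}

\begin{lemma}\label{L.ladder}
Let $\mathcal F$ be a countable set of constant-free formulas
$\Phi(\bar x,\bar y)$, and let $L_n$ consist of all intersections of sets
$\{\bar a\in A^n\mid\Phi(\bar a,\bar b)\}$ with $\Phi\in\mathcal F$ and
$\bar b$ in $A$. Then some $L_n$ has a chain with uncountably many jumps if
and only if some member of $\mathcal F$ has an uncountable ladder.
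\end{lemma}
\begin{proof}
Given a ladder, let $X_i$ be the set of $\bar x$ satisfying
$\Phi(\bar x,\bar b_j)$ for all $j\geq i$, and define $Y_i$ likewise using
$j>i$. Then $X_i\subseteq Y_i\subseteq X_j$ for $i<j$, and
$\bar a_i\in Y_i-X_i$. So these sets form a chain with a jump for each $i$.

Conversely, let $X_i\subset Y_i$ be uncountably many jumps of a chain,
indexed in their natural order. Choose $\bar a_i\in Y_i-X_i$, and a formula
$\Phi_i(\bar x,\bar b_i)$ that is true on $X_i$ and false at $\bar a_i$.
Uncountably many of the $\Phi_i$ coincide, and these indices give a ladder.
\end{proof}

Thus \B\ says that no equation has an uncountable ladder, and \Bv\ says the
same of finite disjunctions of equations. If $\Phi$ has no uncountable
ladder, then for every family $(\bar a_\alpha)_{\alpha<\omega_1}$,
\begin{equation}\label{x.mix}
\text{if every }\Phi(\bar a_\alpha,\bar a_\alpha)\text{ fails, then }
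\Phi(\bar a_\alpha,\bar a_\beta)\text{ fails for some }\alpha\neq\beta.
\end{equation}

No condition that holds in all Polish groups can by itself imply
embeddability in $\Sym$, since by Rosendal and Solecki \cite{RS} the
homeomorphism group of the line is not so embeddable. The following
elementary example shows that this remains so in cardinality $\aleph_1$.

\begin{proposition}\label{P.Hilb}
There is a nilpotent group of cardinality $\aleph_1$ which embeds in a Polish
group but not in $\Sym$.
\end{proposition}
\begin{proof}
Let $\mathcal H$ be a real Hilbert space with orthonormal basis
$(e_\sigma)$ indexed by the finite binary strings. Make
$\mathcal H\times\mathcal H\times\R$ a Polish group by the rule
\[
(u,v,t)(u',v',t')=(u+u',\ v+v',\ t+t'+\langle u,v'\rangle).
\]
For $r\in 2^\omega$ put $u_r=\sum_n 2^{-n/2}e_{r|n}$, $x_r=(u_r,0,0)$ and
$y_r=(0,u_r,0)$. If the longest common initial segment of $r\neq s$ has
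length $m$, then
\[
[x_r^{-1}x_s,\ y_r^{-1}y_s]=(0,0,\|u_r-u_s\|^2)=(0,0,2^{1-m}),
\]
and $(0,0,2)$ is a power of this element. Let $G$ be generated by the $x_r$
and $y_r$ for $\aleph_1$ values of $r$. If $p$ is any point of a countable
$G$-set, then $x_rp=x_sp$ and $y_rp=y_sp$ for some $r\neq s$, so $(0,0,2)$
fixes $p$.
\end{proof}

To get a converse, then, one must strengthen the chain condition, restrict
the class of groups, or allow targets other than $\Sym$. We shall do each of
these in turn.

\section{Equationally Noetherian groups of cardinality $\aleph_1$ embed in
$\Sym$.}\label{S.main}

De~Bruijn \cite{dB2} embedded all abelian groups of cardinality $\leq\fc$ in
$\Sym$, using the structure of divisible groups. Thomas \cite{Th} and Kallman
\cite{Ka} did the same for linear groups, using valuations. Monod and Thom
\cite{MT} have recently settled Ulam's problem by embedding all Lie groups,
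using a deformation of subrings of $\R$. These proofs depend on having
coordinates. We shall work from a finiteness property of equations alone.

\begin{definition}\label{D.Noeth}
For $G$ a group, call $X\subseteq G^n$ {\em Noetherian} if every system of
equations in $n$ variables, with constants in $G$, has a finite subsystem
with the same solutions in $X$. The group $G$ is {\em equationally
Noetherian} \textup{\cite{BMR}} if every $G^n$ is Noetherian. We call it
{\em $\sigma$-Noetherian} if every $G^n$ is a countable union of Noetherian
sets.
\end{definition}

Both properties pass to subgroups. Abelian groups, and linear groups over
commutative Noetherian rings, are equationally Noetherian \cite{BMR}. The
automorphism group of any affine variety is $\sigma$-Noetherian, by the
Hilbert Basis Theorem applied to the automorphisms which, with their
inverses, have degree at most a given bound.

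\begin{theorem}\label{T.main}
Every $\sigma$-Noetherian group of cardinality $\leq\aleph_1$ embeds in
$\Sym$. In particular, under CH an equationally Noetherian group embeds in
$\Sym$ if and only if it has cardinality $\leq\fc$.
\end{theorem}

The plan is to embed one countable subgroup after another. A tuple of new
elements will be sent to a limit of images of old tuples that satisfy the
same equations. For this there must be enough old tuples close together, and
the main point is to find a form of that requirement which survives each
step.

Here is some notation. For $\bar a,\bar b\in G^n$ and $C\subseteq G$, write
\[
\bar a\to_C\bar b
\]
if $\bar b$ satisfies every equation with constants in $C$ that $\bar a$
satisfies. Equivalently, some homomorphism $\langle C,\bar a\rangle\to G$
fixes $C$ and takes $\bar a$ to $\bar b$. This relation is transitive. Call
$\bar b$ a \emph{limit} of a set $E\subseteq G^n$ if
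\begin{equation}\label{x.limit}
\text{for every countable }C\subseteq G\text{ there is }\bar d\in E
\text{ with }\bar d\to_C\bar b.
\end{equation}

For the rest of this section let $G$ be a $\sigma$-Noetherian group. Fix a
large regular cardinal $\theta$. By a \emph{model} we shall here mean a
countable elementary submodel $M$ of $(H(\theta),\in)$ having the group $G$
as a member. Then $G_M=G\cap M$ is a countable subgroup, and every countable
member of $M$ is a subset of $M$. (For another use of reflection to countable
subgroups in the study of solution sets, see \cite{DS}.)

\begin{lemma}\label{L.model}
Let $M$ be a model, and $\bar a\in G^n$.\\
\textup{(i)}~ There is a set $D\in M$ with $\bar a\in D\subseteq G^n$, such
that $\bar a\to_{G_M}\bar d$ for all $\bar d\in D$.\\
\textup{(ii)}~ Suppose $E\in M$ and $\bar a\in E\subseteq G^n$. Then every
$\bar b\in G_M^n$ with $\bar a\to_{G_M}\bar b$ is a limit of $E$.
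\end{lemma}
\begin{proof}
(i) Some countable cover of $G^n$ by Noetherian sets belongs to $M$, so
$\bar a$ lies in a Noetherian set $X\in M$. The system of all equations over
$G_M$ satisfied by $\bar a$ is equivalent on $X$ to a finite subsystem. That
subsystem belongs to $M$; let $D$ be its solution set in $X$.

(ii) Otherwise (\ref{x.limit}) fails for some countable $C$, which by
elementarity can be taken in $M$. Then $C\subseteq G_M$, so
$\bar a\to_C\bar b$, a contradiction.
\end{proof}

Call an embedding $f:G_M\to\Sym$ \emph{good} if, for all $n$ and all subsets
$E$ of $G^n$ that belong to $M$,
\begin{equation}\label{x.good}
\text{if }\bar b\in G_M^n\text{ is a limit of }E,\text{ then }f(\bar b)
\text{ is in the closure of }f(E\cap M).
\end{equation}
The construction in the next lemma is in the spirit of Markov's construction
of topologies on countable groups \cite{Mar}.

\begin{lemma}\label{L.base}
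For every model $M$ there is a good embedding of $G_M$.
\end{lemma}
\begin{proof}
List $G_M$ as $g_0,g_1,\dots$. List the pairs $(E,\bar b)$ to which
(\ref{x.good}) applies as $(E_s,\bar b_s)$ $(s\in\omega)$, each occurring
infinitely often. Recursively, let $C_s$ be the finite set consisting of
$g_0,\dots,g_s$ and the entries of $\bar b_0,\dots,\bar b_s$ and
$\bar d_0,\dots,\bar d_{s-1}$, and use (\ref{x.limit}) and elementarity to
choose $\bar d_s\in E_s\cap M$ with $\bar d_s\to_{C_s}\bar b_s$.

Let $T_s$ consist of the elements $g_i^{-1}b^{-1}d\,g_i$, where $i\leq s$ and
$b,d$ are corresponding entries of $\bar b_s,\bar d_s$. Let $H_j$ be
generated by the $T_s$ with $s\geq j$.

There is a retraction
$\rho_s:\langle C_s,\bar d_s\rangle\to\langle C_s\rangle$ taking $\bar d_s$
to $\bar b_s$. It kills $T_s$, and fixes $T_r$ for $r<s$ and $g_j$ for
$j\leq s$. So if $g_j\in\langle T_j,\dots,T_s\rangle$, then on applying
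$\rho_s,\rho_{s-1},\dots,\rho_j$ in turn we get $g_j=1$. Hence $G_M$ acts
faithfully on the disjoint union of the sets $G_M/H_j$, which we identify
with $\omega$.

For $i,j\leq s$, corresponding entries of $\bar b_s$ and $\bar d_s$ agree at
the point $g_iH_j$. So as $s$ runs through the occurrences of a given pair
$(E,\bar b)$, the tuples $\bar d_s$ converge pointwise to $\bar b$.
\end{proof}

\begin{lemma}\label{L.step}
If $M\in N$ are models, then every good embedding $f$ of $G_M$ extends to a
good embedding of $G_N$.
\end{lemma}
\begin{proof}
Fix a complete metric on $\Sym$, and write $\to$ for $\to_{G_M}$. An
\emph{approximation} will mean a pair $(\bar a,U)$, where $\bar a\in G_N^n$
and $U=U_1\times\dots\times U_n$ is a product of open subsets of $\Sym$, such
that
\[
\bar a\to\bar y\quad\text{and}\quad f(\bar y)\in U
\quad\text{for some }\bar y\in G_M^n.
\]
We call $\bar y$ a \emph{witness}. We claim:
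\begin{equation}\label{x.extend}
\parbox{.85\textwidth}{If $(\bar a,U)$ is an approximation and $\bar a'$ is
any tuple in $G_N$, then there is a tuple $(\bar y,\bar y')$ in $G_M$ with
$(\bar a,\bar a')\to(\bar y,\bar y')$ and $f(\bar y)\in U$, which has the
entry $1$ only where $(\bar a,\bar a')$ does.}
\end{equation}
Indeed, take $D$ as in Lemma~\ref{L.model}(i) for $(\bar a,\bar a')$, and
delete from it the tuples having $1$ in some position where
$(\bar a,\bar a')$ does not. The resulting set $D'$ belongs to $M$, and so
does its projection $E$ to the coordinates of $\bar a$. Since $\bar a\in E$,
Lemma~\ref{L.model}(ii) shows that any witness for $(\bar a,U)$ is a limit of
$E$. As $f$ is good, some $\bar y\in E\cap M$ has $f(\bar y)\in U$. By
elementarity it extends to $(\bar y,\bar y')\in D'\cap M$, proving
(\ref{x.extend}).

We now construct a sequence of approximations, starting with $((1),\Sym)$.
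At the $k$th step, we pass from $(\bar a,U)$ to a longer tuple
$(\bar a,\bar a')$, and find $(\bar y,\bar y')$ in $G_M$ with
$(\bar a,\bar a')\to(\bar y,\bar y')$ and $f(\bar y)\in U$. For the new open
sets we take neighborhoods of the entries of $f(\bar y,\bar y')$, of diameter
$<1/k$, with the closure of each new $U_i$ inside the old $U_i$ if there was
one. We use these steps to carry out the following countably many tasks.

(a) \emph{For each $a\in G_N$, adjoin $a$ to the tuple, and if $a\neq1$,
arrange that its open set omits $1$.} This is possible by (\ref{x.extend}),
since $f$ is one-to-one.

(b) \emph{For each $E\in N$, each limit $\bar b$ of $E$ with entries in
$G_N$, and each rational $\varepsilon>0$, adjoin $\bar b$ and some
$\bar d\in E\cap N$, and give corresponding entries of $\bar b$ and $\bar d$
the same open set, of diameter $<\varepsilon$.} To do this, first adjoin
$\bar b$ using (\ref{x.extend}). Call the resulting approximation
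$(\bar a,U)$, let $\bar y$ be a witness, and let $\bar z$ be the part of
$\bar y$ in the positions of $\bar b$. The countable set $C=G_M\cup\bar a$
belongs to $N$, so some $\bar d\in E\cap N$ has $\bar d\to_C\bar b$. Then
\[
(\bar a,\bar d)\ \to\ (\bar a,\bar b)\ \to\ (\bar y,\bar z),
\]
so we can adjoin $\bar d$ with $(\bar y,\bar z)$ as the new witness.

In the end we have a sequence $a_1,a_2,\dots$ listing $G_N$ with
repetitions. The open sets attached to the $i$th position have a single
common point $h_i$, which is the limit of the images under $f$ of the $i$th
entries of the witnesses. Any equation over $G_M$ satisfied by finitely many
of the $a_i$ is satisfied by all sufficiently late witnesses. By continuity
it is satisfied by the $h_i$, with the constants replaced by their images
under $f$. Hence $a_i\mapsto h_i$ is a well-defined homomorphism extending
$f$. It is one-to-one by (a), and good by (b).
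\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Choose models $M_\alpha$ $(\alpha<\omega_1)$ whose union contains $G$, with
$M_\alpha\in M_{\alpha+1}$, and taking unions at limit ordinals. We construct
an increasing chain of good embeddings of the groups $G_{M_\alpha}$, using
Lemma~\ref{L.base} at $0$ and Lemma~\ref{L.step} at successors. At a limit
ordinal the union of the earlier embeddings is good, since each pair
$(E,\bar b)$ lies in an earlier model. The union of the whole chain embeds
$G$.
\end{proof}

\section{An equationally Noetherian group that embeds in no Polish
group.}\label{S.not}

The theorems on abelian and linear groups hold in cardinality $\fc$ without
any use of CH, so one might expect the same of Theorem~\ref{T.main}. The next
result shows otherwise. Its combinatorial pattern, with one copy of
$\omega_1$ for each labeling of pairs, is adapted from constructions of
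uncountably chromatic triple systems; cf.\ Erd\H os, Galvin and Hajnal
\cite{EGH}.

\begin{theorem}\label{T.not}
There is an equationally Noetherian group of cardinality $2^{\aleph_1}$,
nilpotent of class $2$ and of exponent $3$, which embeds in no Polish group.
\end{theorem}
\begin{proof}
Let $k$ be the field of three elements, $C$ a set of cardinality $\aleph_1$,
and $\mathcal Z$ the set of all one-to-one maps
\[
z:\{(\xi,\eta)\in\omega_1\times\omega_1\mid\xi\neq\eta\}\to C.
\]
Let $V$ be the $k$-vector space with basis $a_{z,\xi}$, $b_{z,\xi}$
$(z\in\mathcal Z$, $\xi<\omega_1)$. For $c\in C$, let $N_c$ be spanned by the
vectors $a_{z,\xi}+b_{z,\eta}$ with $z(\xi,\eta)=c$. Each $z$ contributes at
most one such vector to $N_c$, and these vectors are not proportional for
different $c$. Hence
\begin{equation}\label{x.Nc}
N_c\cap N_{c'}=0\text{ for }c\neq c',\quad\text{and no }N_c
\text{ contains any }a_{z,\xi}+b_{z,\xi}.
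\end{equation}
Let $W$ be the space of finitely supported functions $C\to k$, and let
$T=\bigoplus_c V/N_c$. Define a bilinear map $V\times W\to T$ by
$v*w=(w(c)v+N_c)_{c\in C}$. Our group is $G=V\times W\times T$, with
\[
(v,w,t)(v',w',t')=(v+v',\ w+w',\ t+t'+v*w').
\]
The commutator of the two elements shown is $(0,0,v*w'-v'*w)$, and $G$ has
the stated cardinality, class and exponent. Identify $v\in V$ with $(v,0,0)$,
and $c\in C$ with $(0,1_c,0)$, where $1_c$ is the characteristic function of
$\{c\}$. Then $v$ commutes with $c$ if and only if $v\in N_c$.

Suppose $G$ had a compatible topology given by a separable metric $d$. Choose
$c_*\in C$ such that every neighborhood of $c_*$ contains uncountably many
points of $C$, and choose distinct reals $r_\xi$ $(\xi<\omega_1)$. By a
recursion of length $\omega_1$ we can find $z\in\mathcal Z$ with
\[
d(z(\xi,\eta),c_*)<|r_\xi-r_\eta|\quad\text{for all }\xi\neq\eta.
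\]
The uncountable set of points $(b_{z,\xi},r_\xi)\in G\times\R$ is not
discrete. So there are $\xi$ and $\eta_m\neq\xi$ $(m\in\omega)$ such that
$b_{z,\eta_m}$ converges to $b_{z,\xi}$ and $r_{\eta_m}$ to $r_\xi$. Now
$a_{z,\xi}+b_{z,\eta_m}$ commutes with $z(\xi,\eta_m)$, which converges to
$c_*$. Hence $a_{z,\xi}+b_{z,\xi}$ commutes with $c_*$, contradicting
(\ref{x.Nc}).

It remains to show that $G$ is equationally Noetherian. Every equation in
$x_1,\dots,x_n$ can be collected into the form
\[
u(\bar x)\,\varphi(\bar x)\,f_0=1,\qquad
\varphi(\bar x)=[x_1,f_1]\cdots[x_n,f_n],
\]
where the $f_i$ are constants and $u$ is one of finitely many constant-free
words. The maps $\varphi$ are homomorphisms from $G^n$ to the center of $G$,
and they form a group under pointwise multiplication. Given a system, select
one of its equations for each $u$ that occurs. In the presence of these, each
remaining equation is equivalent to one of the form
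$\varphi(\bar x)=\text{constant}$, whose solution set is empty or a coset of
$\ker\varphi$. So it is enough to prove:
\begin{equation}\label{x.dcc}
\text{Every intersection of kernels }\ker\varphi
\text{ equals a finite subintersection.}
\end{equation}
Indeed, finitely many of the cosets will then intersect in a set which each
other coset either contains or misses.

Write $x_i=(v_i,w_i,t_i)$ and $\bar w(c)=(w_1(c),\dots,w_n(c))$. For
$\lambda\in k^n$, $c\in C$, and $Y$ a subspace of $k^n$, define subgroups of
$G^n$ by
\[
P(\lambda,c)=\{\bar x\mid\textstyle\sum_i\lambda_iv_i\in N_c\},\qquad
Q(Y)=\{\bar x\mid\bar w(c)\in Y\text{ for all }c\}.
\]
Every intersection of subgroups of these two sorts equals a finite
subintersection. For there are only finitely many $\lambda$ and $Y$, and by
(\ref{x.Nc}), two conditions $P(\lambda,c)$ with the same $\lambda$ and
different $c$ imply all the others with that $\lambda$.

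Now let $K=\ker\varphi$, where $f_i=(v_i',w_i',t_i')$. Thus $\bar x\in K$ if
and only if
\begin{equation}\label{x.K}
\textstyle\sum_i w_i'(c)v_i-\sum_i w_i(c)v_i'\in N_c\quad\text{for all }c.
\end{equation}
Put $Y=\{\lambda\mid\sum_i\lambda_iv_i'=0\}$, and
\[
K^0=Q(Y)\cap\textstyle\bigcap_c P(\bar w'(c),c)\ \subseteq\ K.
\]
Let $F$ be the set of $c$ such that $\bar w'(c)\neq0$, or $N_c$ contains a
nonzero linear combination of the $v_i'$. By (\ref{x.Nc}), $F$ is finite.
Suppose $\bar x\in K$ has $\bar w(c)=0$ for all $c\in F$. Then for $c\in F$
the second sum in (\ref{x.K}) is zero. For $c\notin F$ the first sum is zero,
so the second lies in $N_c$, and is zero by the choice of $F$. Hence
$\bar x\in K^0$. It follows that $K^0$ has finite index in $K$.

Finally, let $(K_j)$ be any family of kernels. There is a finite set $J$ of
indices with $\bigcap_{j\in J}K_j^0=\bigcap_jK_j^0$. This subgroup lies in
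every $K_j$, and has finite index in $\bigcap_{j\in J}K_j$. So finitely many
further indices suffice to cut the latter group down to $\bigcap_jK_j$,
proving (\ref{x.dcc}).
\end{proof}

\begin{corollary}\label{C.indep}
The statement that every equationally Noetherian group of cardinality
$\leq\fc$ embeds in $\Sym$ is independent of ZFC. It is true if
$2^{\aleph_0}=\aleph_1$, and false if $2^{\aleph_0}=2^{\aleph_1}$.\qed
\end{corollary}

\begin{question}
Is that statement equivalent to CH?
\end{question}

\section{Groups generated by indiscernibles.}\label{S.indisc}

The positive results of \cite[\S3]{Be} concern groups whose generators and
relations are parametrized by tuples of indices that are allowed to coincide.
The negative examples there have similar presentations, but with some indices
required to be distinct. We shall show that for all groups of either sort,
condition \B\ decides the matter.

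\begin{definition}\label{D.indisc}
A group $G$ is {\em generated by real indiscernibles} if it is generated by
the values of countably many maps $t$, each defined on the subsets of $\R$ of
some fixed finite size, such that every constant-free relation
\begin{equation}\label{x.rel}
w(t_1(s_1),\dots,t_k(s_k))=1
\end{equation}
that holds in $G$ remains true when a strictly increasing map
$s_1\cup\dots\cup s_k\to\R$ is applied to the sets $s_i$.
\end{definition}

This covers every group presented by countably many families of generators
and relations, indexed by tuples of reals subject to conditions in $=$,
$\neq$ and $<$, since order automorphisms of $\R$ act on such a group.

Condition (iii) below is a form of the property defining an ``equation'' in
the sense of Srour \cite{PS}. The passage from (iii) to (i) refines
de~Bruijn's device of collapsing indices, which is now possible only on
subgroups. Rational approximation of a transcendence basis plays a comparable
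role in \cite{MT}.

\begin{theorem}\label{T.indisc}
For a group $G$ generated by real indiscernibles, the following are
equivalent.\\
\textup{(i)}~ $G$ embeds in $\Sym$.\\
\textup{(ii)}~ $G$ satisfies \B.\\
\textup{(iii)}~ Every relation \textup{(\ref{x.rel})} that holds in $G$
remains true under each weakly increasing map $s_1\cup\dots\cup s_k\to\R$
that is one-to-one on every $s_i$.
\end{theorem}
\begin{proof}
We know that (i) implies (ii).

Assume (ii). A map as in (iii) can be obtained by repeatedly merging two
adjacent points, and then applying a strictly increasing map. So let $p<q$ be
adjacent points of $\bigcup s_i$ such that no $s_i$ contains both. We must
show that (\ref{x.rel}) survives the replacement of $q$ by $p$.

Let $J$ be an open interval meeting $\bigcup s_i$ in $\{p,q\}$. For $r\in J$,
let $\bar a(r)$ list those $t_i(s_i)$ with $p\in s_i$, with $p$ replaced by
$r$. Let $\bar b(r)$ list the remaining $t_i(s_i)$, with $q$ replaced by $r$
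where it occurs. Our relation holds for $(\bar a(r),\bar b(r'))$ whenever
$r<r'$ in $J$. If it failed for $r=r'=p$, it would fail whenever $r=r'$, and
we would have an uncountable ladder. This proves (iii).

Now assume (iii). Let $\pi_m(r)=2^{-m}\lfloor2^mr\rfloor$, so that
$\pi_m\pi_n=\pi_m$ for $m\leq n$. Let $G_m$ be generated by those $t(s)$ for
which $\pi_m$ is one-to-one on $s$. These subgroups increase with $m$, and
their union is $G$. By (iii), the rule $t(s)\mapsto t(\pi_ms)$ defines an
endomorphism $\rho_m$ of $G_m$. Its image is countable, so its kernel $K_m$
has countable index in $G_m$. Checking on generators, we find that for
$m\leq n$,
\begin{equation}\label{x.rho}
\rho_n(G_m)\subseteq G_m,\qquad\rho_m\rho_n=\rho_m\text{ on }G_m,
\qquad\text{hence }\rho_n(K_m)\subseteq K_m.
\end{equation}

Let $H_j$ be generated by the $K_m$ with $m\geq j$. Each $G_m$ is covered by
countably many cosets of $H_j$, so $H_j$ has countable index in $G$. Suppose
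$g\in G_j\cap\langle K_j,\dots,K_n\rangle$, with $n>j$. By (\ref{x.rho}),
$\rho_n(g)$ lies in $G_j\cap\langle K_j,\dots,K_{n-1}\rangle$, and has the
same image as $g$ under $\rho_j$. Induction on $n$ gives $\rho_j(g)=1$. Thus
$G_j\cap H_j=K_j$.

Given $g\neq1$, write it as a word in elements $t_i(s_i)$, and take $j$ so
large that $\pi_j$ is one-to-one on $\bigcup s_i$. Then $g\in G_j$, and
Definition~\ref{D.indisc}, applied to the inverse of this restriction of
$\pi_j$, gives $\rho_j(g)\neq1$. So $g\notin H_j$, proving (i).
\end{proof}

The class just treated is larger than it looks. Lascar and Mariou (see
\cite{Ma}) showed that saturated models of $\omega$-stable theories are
generated by indiscernibles. The version we need, with index set $\R$, is
proved in \S\ref{S.sat}.

\begin{theorem}\label{T.stable}
An $\aleph_1$-saturated $\omega$-stable group $G$ of cardinality $\leq\fc$
embeds in $\Sym$ if and only if it satisfies \B.
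\end{theorem}
\begin{proof}
Suppose $G$ is infinite and satisfies \B. Let $G^*$ be the saturated model of
its theory given by Lemma~\ref{L.sat}. Evaluating the terms of the expanded
language at increasing tuples of indiscernibles, we get maps as in
Definition~\ref{D.indisc}. By $\aleph_1$-saturation, any ladder of
cardinality $\aleph_1$ in $G^*$ could be copied into $G$. So $G^*$ satisfies
\B, and embeds in $\Sym$ by Theorem~\ref{T.indisc}. Being saturated of
cardinality $\fc$, it contains a copy of $G$.
\end{proof}

In particular, Bergman's criterion is exact for groups of cardinality
$\leq\fc$ with uncountably categorical theory, since these are
$\omega$-stable, and are saturated if uncountable.

\section{Exact converses under Martin's Axiom.}\label{S.MA}

We next drop all structural hypotheses. Condition \Bv\ was derived from the
existence of a compatible second countable Hausdorff topology. It turns out
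to be just what is needed for the natural forcing that adds such a topology
to satisfy the countable chain condition (ccc). In the proofs below,
``extension'' means stronger condition.

\begin{theorem}\label{T.MA}
Assume MA. An algebra $A$ of cardinality $<\fc$ has a compatible second
countable Hausdorff topology if and only if it satisfies \Bv. In particular,
a group of cardinality $<\fc$ embeds in a Polish group if and only if it
satisfies \Bv.
\end{theorem}
\begin{proof}
Assume \Bv. Let a \emph{condition} consist of
\begin{itemize}
\item finite subsets $U_0,\dots,U_{n-1}$ of $A$;
\item finitely many \emph{rules} $(f;i_1,\dots,i_r;j)$, where $f$ is an
operation of arity $r\geq1$, each $i_l$ satisfies $j<i_l<n$, and
$f(U_{i_1},\dots,U_{i_r})\subseteq U_j$;
\item a set of \emph{separated pairs} $(i,j)$, each with
$U_i\cap U_j=\emptyset$.
\end{itemize}
One extends a condition by enlarging its sets, and adding further sets, rules
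and separated pairs.

Consider $\aleph_1$ conditions. We may assume that they have the same $n$,
rules, separated pairs, and cardinalities of the $U_j$. Let $\bar a_\alpha$
list the elements of $U_0,\dots,U_{n-1}$ in the $\alpha$th condition, in that
order. By downward recursion on $j$, define a finite set $W_j$ of terms in
variables $(\bar x,\bar y)$. It consists of the variables of $\bar x$ and of
$\bar y$ in the positions belonging to $U_j$, together with the terms
$f(w_1,\dots,w_r)$, where $(f;i_1,\dots,i_r;j)$ is a rule and
$w_l\in W_{i_l}$. Let $\Phi$ be the disjunction of the equations $w=w'$,
where $w\in W_i$, $w'\in W_j$, and $(i,j)$ is separated.

The values of the terms of $W_j$ at $(\bar a_\alpha,\bar a_\alpha)$ lie in
the set $U_j$ of the $\alpha$th condition, so
$\Phi(\bar a_\alpha,\bar a_\alpha)$ fails. By (\ref{x.mix}),
$\Phi(\bar a_\alpha,\bar a_\beta)$ fails for some $\alpha\neq\beta$. The sets
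of values of the $W_j$ at $(\bar a_\alpha,\bar a_\beta)$ then give a common
extension of the two conditions. This proves the ccc.

The following sets of conditions are dense, as one sees by adding singletons
with new indices.
\begin{itemize}
\item For $a\neq b$ in $A$: the conditions having a separated pair $(i,j)$
with $a\in U_i$ and $b\in U_j$.
\item For an operation $f$, elements $a_1,\dots,a_r$, and $j\in\omega$: the
conditions which either have a rule $(f;i_1,\dots,i_r;j)$ with each
$a_l\in U_{i_l}$, or have no extension in which $f(a_1,\dots,a_r)\in U_j$.
\end{itemize}
By MA, some filter meets all of these. Let $U_j^*$ be the union of the sets
$U_j$ in its members. The $U_j^*$ obey all rules and separations occurring in
the filter. The topology they generate is Hausdorff by the first family of
dense sets, and compatible by the second.
\end{proof}

The same proof shows, in ZFC and for any cardinality, that $A$ satisfies \Bv\
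if and only if it acquires such a topology in some ccc forcing extension.

For groups, the conclusion can also be expressed in terms of another of the
objects studied in \cite{Be}, the semigroup $\Rel$ of binary relations on
$\omega$.

\begin{proposition}\label{P.Rel}
A group $G$ embeds as a semigroup in $\Rel$ if and only if it embeds in a
Polish group.
\end{proposition}
\begin{proof}
The sets $\{R\mid(p,q)\in R\}$ generate a second countable $\mathrm T_0$
topology on $\Rel$ in which composition is continuous. On a subgroup, the
join of this topology and its image under inversion is a second countable
$\mathrm T_0$, hence Hausdorff, group topology.

Conversely, let $d$ be a left-invariant metric on $G$ with a countable dense
set $D$. For $g\in G$, define a relation on $D\times\Q$ by
\[
R(g)=\{((y,s),(x,r))\mid d(y,gx)<s-r\}.
\]
This determines $g$, and $R(g)R(h)\subseteq R(gh)$ by the triangle
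inequality. For the reverse inclusion, suppose $d(z,ghx)<t-r-2\varepsilon$
with $\varepsilon>0$ rational. Choose $y\in D$ with $d(y,hx)<\varepsilon$.
Then $(y,r+\varepsilon)$ links $(z,t)$ to $(x,r)$.
\end{proof}

Since the unit group of $\Rel$ is $\Sym$, Propositions~\ref{P.Hilb}
and~\ref{P.Rel} give an idempotent $e$ such that $e\,\Rel\,e$ does not embed
as a monoid in $\Rel$. This answers \cite[Question~7.14]{Be}.

To obtain subgroups of countable index rather than open sets, we must control
all words at once. The appropriate hypothesis on a group $G$ is
\begin{equation}\label{x.compat}
\parbox{.85\textwidth}{For every family $(\bar a_\alpha)_{\alpha<\omega_1}$
in any $G^n$, there are $\alpha\neq\beta$ with
$\bar a_\beta\to_{\bar a_\alpha}\bar a_\alpha$ and
$\bar a_\alpha\to_{\bar a_\beta}\bar a_\beta$.}
\end{equation}
This is the countable analog of the compatibility condition that Just, Shelah
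and Thomas \cite{JST} used to force embeddings into symmetric groups of
uncountable degree. The next lemma is the corresponding analog of their
result.

\begin{lemma}[{\rm cf.~\cite{JST}}]\label{L.compat}
Assume MA. Every group $G$ of cardinality $<\fc$ satisfying
\textup{(\ref{x.compat})} embeds in $\Sym$.
\end{lemma}
\begin{proof}
For a finite set $p\subseteq G\times\omega\times\omega$, let $H_j(p)$ be
generated by the elements $x^{-1}y$ such that $(x,j,k),(y,j,k)\in p$ for some
$k$. Let a condition be a pair $(p,Z)$, with $Z\subseteq G\times\omega$
finite, such that $g\notin H_j(p)$ for all $(g,j)\in Z$. Conditions are
extended by enlarging $p$ and $Z$.

Among $\aleph_1$ conditions, $\aleph_1$ can be written out so as to differ
only in the tuples $\bar a_\alpha$ of group elements that appear. Take
$\alpha,\beta$ as in (\ref{x.compat}). The retraction sending $\bar a_\beta$
to $\bar a_\alpha$ carries $H_j(p_\alpha\cup p_\beta)$ into $H_j(p_\alpha)$,
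and fixes each $g$ with $(g,j)\in Z_\alpha$. So no such $g$ lies in
$H_j(p_\alpha\cup p_\beta)$. The same holds for $Z_\beta$, so the union of
the two conditions is a condition. This proves the ccc.

Given $x$ and $j$, one can add $(x,j,k)$ to any condition, using a new $k$.
Given $g\neq1$, one can add $(g,j)$, using a new $j$. Take a filter meeting
the corresponding dense sets, and let $H_j$ be the union of its groups
$H_j(p)$. These subgroups have countable index and trivial intersection.
\end{proof}

\begin{theorem}\label{T.MASym}
Assume MA, and let $G$ be a group of cardinality $<\fc$.\\
\textup{(i)}~ If $G$ lies in a locally finite variety, then $G$ embeds in
$\Sym$ if and only if it satisfies \Bv.\\
\textup{(ii)}~ If $G$ is locally finite, then $G$ embeds in $\Sym$ if and
only if it satisfies \textup{(\ref{x.compat})}.\\
\textup{(iii)}~ If $G$ is $\sigma$-Noetherian, then $G$ embeds in $\Sym$.
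\end{theorem}
\begin{proof}
(i) Assume \Bv, and consider a family as in (\ref{x.compat}). Up to
equivalence in $G$ there are only finitely many constant-free equations in
$2n$ variables, so we may assume that all the
$(\bar a_\alpha,\bar a_\alpha)$ satisfy the same ones. Apply (\ref{x.mix}) to
the disjunction of the others. We get $\alpha\neq\beta$ such that every
constant-free equation true of $(\bar a_\alpha,\bar a_\beta)$ is true of
$(\bar a_\alpha,\bar a_\alpha)$ and $(\bar a_\beta,\bar a_\beta)$. This is
(\ref{x.compat}).

(ii) For locally finite groups, (\ref{x.compat}) is the weak
$\omega_1$-compatibility condition, which Banakh and Mildenberger \cite{BM}
showed to hold in all subgroups of $\Sym$. The lemma gives the converse.

(iii) Given a family as in (\ref{x.compat}), take a model $M$, in the sense
of \S\ref{S.main}, having it as a member. Take $\beta\notin M$, and $D\in M$
as in Lemma~\ref{L.model}(i) for $\bar a_\beta$. The constant-free equations
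satisfied by $\bar a_\beta$ are exactly those that hold throughout $D$. By
elementarity, some $\alpha\in M$ has $\bar a_\alpha\in D$ with the same
property. So there is a retraction sending $\bar a_\beta$ to $\bar a_\alpha$,
and an isomorphism $\langle\bar a_\alpha\rangle\to\langle\bar a_\beta\rangle$
sending $\bar a_\alpha$ to $\bar a_\beta$. Their composite is the other
retraction required.
\end{proof}

If MA holds and CH fails, then $2^{\aleph_1}=\fc$, so the group of
Theorem~\ref{T.not} has cardinality $\fc$. All its smaller subgroups embed in
$\Sym$, so it satisfies \Bv\ and (\ref{x.compat}). Thus ``$<\fc$'' cannot be
weakened to ``$\leq\fc$'' in Theorem~\ref{T.MA} or in any part of
Theorem~\ref{T.MASym}. Likewise, by Proposition~\ref{P.Hilb}, ``a Polish
group'' cannot be replaced by ``$\Sym$'' in Theorem~\ref{T.MA}.

\section{Lattices embeddable in $\Eq$.}\label{S.lat}

Bergman obtained two restrictions on sublattices of $\Eq$. One concerns
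equations in meets alone, and the other inequalities $v\leq c$ with $c$ a
constant \cite[Theorems~6.1 and~6.4]{Be}. They have a common strengthening.
For a lattice $A$, let $L^{\leq,\vee}_{A,n}$ consist of the intersections of
finite unions of sets
\[
\{\bar x\in A^n\mid v(\bar x)\leq u\},
\]
where $v$ is a lattice word with constants, and $u$ is a single variable or
constant.

\begin{theorem}\label{T.lat}
Assume MA. A lattice $A$ of cardinality $<\fc$ embeds in $\Eq$ if and only
if, for each $n$, every chain in $L^{\leq,\vee}_{A,n}$ has only countably
many jumps.
\end{theorem}
\begin{proof}
By Lemma~\ref{L.ladder}, the condition says that no finite disjunction of
constant-free inequalities $v\leq u$, with $u$ a variable, has an uncountable
ladder. So it passes to sublattices. In $\Eq$, a failure of $v\leq u$ is
witnessed by the presence of finitely many pairs in the arguments of $v$ and
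the absence of one pair from $u$. So our sets are closed in the topology
induced from $2^{\omega\times\omega}$, and the condition is necessary.

For sufficiency we imitate the proof of Theorem~\ref{T.MA}. A condition now
consists of elements $u_0,\dots,u_{n-1}\in A$; a set of rules $(i,j;k)$ with
$k<i,j<n$ and $u_k\leq u_i\vee u_j$; and finitely many \emph{prohibitions}
$(k,c)$ with $c\in A$ and $u_k\not\leq c$. An extension may decrease the
$u_k$, and add elements, rules and prohibitions.

Among $\aleph_1$ conditions, $\aleph_1$ differ only in the tuples
$\bar a_\alpha$ listing the $u_k$ and then the elements $c$. Define words by
downward recursion on $k$:
\[
v_k(\bar x,\bar y)=x_k\wedge y_k\wedge
\textstyle\bigwedge_{\text{rules }(i,j;k)}(v_i\vee v_j).
\]
Then $v_k(\bar a_\alpha,\bar a_\alpha)$ is the element $u_k$ of the
$\alpha$th condition. Let $\Phi$ be the disjunction, over all prohibitions
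$(k,c)$, of the inequalities $v_k\leq x_l$ and $v_k\leq y_l$, where $l$ is
the position of $c$. By (\ref{x.mix}), some
$\Phi(\bar a_\alpha,\bar a_\beta)$ with $\alpha\neq\beta$ fails, and the
elements $v_k(\bar a_\alpha,\bar a_\beta)$ give a common extension. This
proves the ccc.

For $a\not\leq b$, the conditions having some $u_k\leq a$ with $(k,b)$
prohibited are dense. For any $a,b,k$, so are the conditions which either
have a rule $(i,j;k)$ with $u_i\leq a$ and $u_j\leq b$, or have no extension
with $u_k\leq a\vee b$. Take a filter of conditions meeting these sets. For
each index $k$ occurring in it, let $F_k$ be the set of $a\in A$ lying above
the element $u_k$ of one of its members. The $F_k$ are lattice filters which
separate the points of $A$, and
\begin{equation}\label{x.filters}
\text{if }a\vee b\in F_k,\text{ then }a\in F_i,\ b\in F_j\text{ and }
F_i\cap F_j\subseteq F_k\text{ for some }i,j.
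\end{equation}

Let $S$ be the set of finite intersections of the $F_k$, including $A$. Under
reverse inclusion this is a countable join-semilattice with least element.
The map $a\mapsto\{F\in S\mid a\in F\}$ into the ideal lattice of $S$ is
one-to-one and preserves meets. By (\ref{x.filters}) it also preserves joins.

By the Gr\"atzer--Schmidt Theorem \cite{GS}, this ideal lattice is isomorphic
to the congruence lattice of a set $X$ with finitary operations; and it has
only countably many compact elements. Choose a countable $X_0\subseteq X$
which contains generating pairs for every compact congruence and which,
whenever two of its points are related by the join of two compact
congruences, contains a finite chain witnessing this. Restriction to $X_0$
embeds the congruence lattice in $\mathrm{Equiv}(X_0)$, hence in $\Eq$.
\end{proof}

\section{Uncountable sets, and other directions.}\label{S.others}

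The general embedding theorems of de~Bruijn and Bergman apply to an arbitrary
infinite set, with its power set in the role of $\fc$. One cannot prove such
a version of Theorem~\ref{T.stable} in ZFC, even for linear groups.

\begin{proposition}\label{P.ded}
Let $\kappa$ be an infinite cardinal, and $K$ a field with $|K|>\kappa$. If
$\mathrm{SL}_3(K)$ acts nontrivially on $\kappa$, then there is a chain of
$|K|$ subsets of $\kappa$.
\end{proposition}
\begin{proof}
Let $H$ be a proper subgroup of index $\leq\kappa$. Let $I$ be the set of
$a\in K$ such that all six elementary matrices $e_{ij}(a)$ lie in $H$. This
is a proper additive subgroup of index $\leq\kappa$, and the commutator
relations show that it is closed under multiplication. So $I$ is a nonzero
ideal of the ring $R=\Z1+I$. If $R$ were a field, then $R=I$, and $K/R$ would
be a nonzero $R$-vector space of cardinality $\leq\kappa<|R|$. Hence $R$ is
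not a field, and lies in a valuation ring $O\neq K$.

Now $|K/O|\leq\kappa$, and elements of distinct negative values lie in
distinct cosets of $O$. So there are at most $\kappa$ balls $a+bO$
$(b\neq0)$. These separate points, and any two are nested or disjoint. By
compactness, $K$ has a total order in which all balls are convex. Sending $x$
to the set of balls containing an element $\leq x$ is strictly increasing,
and gives the required chain.
\end{proof}

By Mitchell \cite{Mi}, it is consistent that there is no chain of
$2^{\aleph_1}$ subsets of $\omega_1$. In that case $\mathrm{SL}_3(K)$ does
not embed in $\mathrm{Sym}(\omega_1)$ when $|K|=2^{\aleph_1}$. This leaves
open the first of the following questions.

\begin{question}
Under the Generalized Continuum Hypothesis, does every equationally
Noetherian group of cardinality $2^\kappa$ embed in $\mathrm{Sym}(\kappa)$,
for all infinite $\kappa$?
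\end{question}

\begin{question}
Does every $\aleph_1$-saturated stable group of cardinality $\leq\fc$ that
satisfies \B\ embed in a Polish group?
\end{question}

\section{Appendix: saturated models generated by real
indiscernibles.}\label{S.sat}

We use the following standard facts; see \cite{TZ}. An $\omega$-stable theory
has countably many types over $\emptyset$, and each type over a model is the
nonforking extension of a stationary type over a finite subset of that model.
If a family of elements is independent over $\bar b$, then at most
$|A|+\aleph_0$ of its terms fork with a given set $A$ over $\bar b$. Finally,
let $P$ be a subset of cardinality $\lambda=\beth_{\fc^+}$ of any structure
in a countable language. By the Erd\H os--Rado Theorem and compactness, some
elementary extension contains an indiscernible sequence $(u_r)_{r\in\R}$,
each finite subsequence of which has the type of a tuple of distinct elements
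of $P$.

\begin{lemma}[{\rm cf.~\cite{Ma}}]\label{L.sat}
Let $T$ be a countable complete $\omega$-stable theory with infinite models.
Then $T$ has a saturated model of cardinality $\fc$, some expansion of which
by countably many functions is generated by an indiscernible sequence
$(u_r)_{r\in\R}$.
\end{lemma}
\begin{proof}
Take a $\lambda^+$-saturated model of $T$, and a subset $P$ of cardinality
$\lambda$. For each complete type $q(x,\bar y)$ over $\emptyset$, choose a
function $F_q$ with the following property: whenever $\bar b$ realizes the
restriction of $q$ to $\bar y$, the elements $F_q(u,\bar b)$ $(u\in P)$
realize $q(x,\bar b)$ and are independent over $\bar b$. Obtain $(u_r)$ as
above from the expanded structure, and let $M$ be the substructure that it
generates. Thus $|M|=\fc$.

For $\bar b$ in $M$, the family $(F_q(u_r,\bar b))_{r\in\R}$ has the same
property, since that property is determined by the types of finite
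subsequences of $(u_r)$. In particular $M$ realizes every $1$-type over each
of its finite subsets, so by the Tarski--Vaught test it is an elementary
submodel in the language of $T$.

Now let $p$ be a $1$-type over a set $A\subseteq M$ with $|A|<\fc$. Extend it
to a type over $M$, which is the nonforking extension of a stationary type
$q(x,\bar b)$ with $\bar b$ in $M$. Some $F_q(u_r,\bar b)$ does not fork with
$A$ over $\bar b$, and this element realizes $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} T.~Banakh and H.~Mildenberger, \emph{Cardinal invariants
distinguishing permutation groups}, arXiv:1506.08969.

\bibitem{BMR} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov, \emph{Algebraic
geometry over groups I}, J.~Algebra \textbf{219} (1999), 16--79.

\bibitem{Be} G.\,M.~Bergman, \emph{Some results on embeddings of algebras,
after de~Bruijn and McKenzie}, Indag. Math. (N.S.) \textbf{18} (2007),
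349--403; arXiv:math/0606407.

\bibitem{dB} N.\,G.~de~Bruijn, \emph{Embedding theorems for infinite groups},
Indag. Math. \textbf{19} (1957), 560--569.

\bibitem{dB2} N.\,G.~de~Bruijn, \emph{Addendum to ``Embedding theorems for
infinite groups''}, Indag. Math. \textbf{26} (1964), 594--595.

\bibitem{DS} D.~Dikranjan and D.~Shakhmatov, \emph{Reflection principle
characterizing groups in which unconditionally closed sets are algebraic},
arXiv:math/0703304.

\bibitem{EGH} P.~Erd\H os, F.~Galvin and A.~Hajnal, \emph{On set-systems
having large chromatic number and not containing prescribed subsystems},
Colloq. Math. Soc. J\'anos Bolyai \textbf{10} (1975), 425--513.

\bibitem{GS} G.~Gr\"atzer and E.\,T.~Schmidt, \emph{Characterizations of
congruence lattices of abstract algebras}, Acta Sci. Math. (Szeged)
\textbf{24} (1963), 34--59.

\bibitem{JST} W.~Just, S.~Shelah and S.~Thomas, \emph{The automorphism tower
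problem revisited}, Adv. Math. \textbf{148} (1999), 243--265.

\bibitem{Ka} R.\,R.~Kallman, \emph{Every reasonably sized matrix group is a
subgroup of $S_\infty$}, Fund. Math. \textbf{164} (2000), 35--40.

\bibitem{Ma} B.~Mariou, \emph{Mod\`eles satur\'es et mod\`eles engendr\'es
par des indiscernables}, J.~Symbolic Logic \textbf{66} (2001), 325--348.

\bibitem{Mar} A.\,A.~Markov, \emph{On unconditionally closed sets}, Mat.
Sbornik \textbf{18} (1946), 3--28.

\bibitem{McK} R.~McKenzie, \emph{A note on subgroups of infinite symmetric
groups}, Indag. Math. \textbf{33} (1971), 53--58.

\bibitem{Mi} W.~Mitchell, \emph{Aronszajn trees and the independence of the
transfer property}, Ann. Math. Logic \textbf{5} (1972), 21--46.

\bibitem{MT} N.~Monod and A.~Thom, \emph{Lie groups are countably
representable}, arXiv:2610.18464.

\bibitem{PS} A.~Pillay and G.~Srour, \emph{Closed sets and chain conditions
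in stable theories}, J.~Symbolic Logic \textbf{49} (1984), 1350--1362.

\bibitem{RS} C.~Rosendal and S.~Solecki, \emph{Automatic continuity of
homomorphisms and fixed points on metric compacta}, Israel J. Math.
\textbf{162} (2007), 349--371.

\bibitem{TZ} K.~Tent and M.~Ziegler, \emph{A Course in Model Theory},
Cambridge University Press, 2012.

\bibitem{Th} S.~Thomas, \emph{Infinite products of finite simple groups II},
J.~Group Theory \textbf{2} (1999), 401--434.

\end{thebibliography}

\end{document}
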